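\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Schr\"odinger-cat states of a Raman-dressed Bose gas\\
from weak repulsion through the Thomas-Fermi regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trapped Bose gas under resonant Raman coupling has been predicted,
within a two-mode model for weak repulsion, to have a Schr\"odinger-cat
ground state. We prove this for the full three-dimensional many-body
Hamiltonian in the dilute (Gross-Pitaevskii) limit and remove the
restriction to weak interactions. The cat persists arbitrarily deep in
the Thomas-Fermi regime, even under strong confinement. The total
momentum of the gas moves in a double well whose barrier is not
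monotonic in the interaction strength: it grows linearly, saturates at a
fraction of the trap quantum per atom, and then falls. We bound the
saturation value from both sides, within a factor $1.8$ for weak Raman
coupling. All levels below the barrier form parity doublets with
exponentially small splitting. Every state of definite parity whose
energy per atom is well below the barrier is a cat with
Heisenberg-scaled phase sensitivity.
\end{abstract}

\maketitle

Superpositions of macroscopically distinct states test quantum mechanics
at large scales, and they allow a phase to be measured with an error
falling as $1/N$ with the particle number \cite{boll}. Bose-Einstein
condensates are natural hosts for such Schr\"odinger-cat states, since
collisions supply the required nonlinearity \cite{cirac}. Proposals are
usually analyzed by keeping two single-particle modes. In a large
condensate, however, the interaction energy per atom typically far
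exceeds the level spacing of the trap.

One such proposal is due to Higbie and Stamper-Kurn \cite{hsk}. Raman
beams coupling two internal states produce a dispersion relation with a
right and a left minimum, and a harmonic trap lets atoms tunnel between
them. Keeping the two lowest states, split by $J$, they obtained
\begin{equation}
H_2=-\tfrac J2\,(c_R^\dagger c_L+c_L^\dagger c_R)-UN_RN_L ,
\label{eq:two}
\end{equation}
with $U<0$ for \emph{repulsive} atoms. The ground state is then a cat
when $N|U|\gg J$. They noted that the truncation requires weak
confinement and fails in the Thomas-Fermi regime, and they left that
regime and the effect of temperature as open questions.

Montina and Arecchi \cite{mont} had obtained the two symmetry-broken
states numerically from the Gross-Pitaevskii (GP) equation. The system
has since been realized \cite{lin} and is now called a
spin-orbit-coupled condensate. Its mean-field phases were found from a
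plane-wave ansatz \cite{ho,li} and compared with numerical solutions in
a trap \cite{li}, and domain walls for a double-well dispersion were
described in Ref.~\cite{liu}. A Bogoliubov expansion gives cat-like
ground states for a related untrapped gas \cite{stan}, while recent work
on entanglement in the Raman system uses two modes or two mean-field
configurations \cite{chen,ghosh}. Rigorous results cover the existence
and certain limits of GP minimizers \cite{bao}, and repulsive bosons in
a position-space double well, where no cat forms \cite{ors}. We know of
no proof of the cat state from the many-body Hamiltonian, at any
interaction strength, and of no bounds on its barrier or tunnel
splitting beyond two modes.

Here we supply both. In place of two orbitals we use the \emph{total}
momentum, for which the trap acts exactly as a kinetic energy. The
criterion $N|U|\gg J$ turns out to be sufficient with no upper limit on
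the interaction, but Eq.~\ref{eq:two} gives the wrong barrier once
interactions are strong. At fixed ratio of Rabi to recoil energy, the
barrier per atom is bounded above and below by constant multiples of
\begin{equation}
\hbar\omega_t\,\min\Bigl\{\frac{Na}{\ell},\;1,\;\sqrt{E_k/\mu}\Bigr\}.
\label{eq:law}
\end{equation}
Here $\omega_t$ and $\ell$ are the trap frequency and oscillator length,
$a$ the scattering length, $E_k$ the Raman recoil energy and $\mu$ the
Thomas-Fermi chemical potential.

We define the many-body double well in Sec.~\ref{sec:origin}, show in
Sec.~\ref{sec:dilute} that it governs the dilute gas, and bound its
barrier in Sec.~\ref{sec:barrier}. Section~\ref{sec:cats} establishes the
cat states and their splittings, and Sec.~\ref{sec:meas} turns to
measurement and temperature. The results are stated as (A)--(E).

\section{Origin of the many-body double well\label{sec:origin}}

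Take $N$ bosons of mass $m$ with two internal states in an isotropic
trap, driven on Raman resonance with Rabi frequency $\Omega$ and
momentum transfer $\hbar k\hat z$. We measure lengths in
$\ell=\sqrt{\hbar/m\omega_t}$ and energies in $\hbar\omega_t/2$. The
recoil energy $E_k=\hbar^2k^2/2m$ then equals $M=k^2$, the mass
parameter of Ref.~\cite{hsk}. We fix $s=\hbar\Omega/E_k$ anywhere in
$(0,1)$, the range in which the coupled dispersion has two minima, and
put $c=\sqrt{1-s^2}$. In the co-moving frame, up to a constant,
\begin{align}
h&=p_x^2+p_y^2+\bigl(p_z-\tfrac k2\sigma_z\bigr)^2
-\tfrac{sk^2}{2}\sigma_x+\tfrac{s^2k^2}{4}+r^2,\nonumber\\
H&=\sum_i h_i+\sum_{i<j}w_N(\br_i-\br_j),
\label{eq:H}
\end{align}
with $w_N(\br)=N^2w(N\br)$. The potential $w\ge0$ is bounded, radial, of
finite range and independent of the internal state. If its scattering
length is $\gamma>0$, that of $w_N$ is $a=\gamma/N$. The dilute limit is
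$N\to\infty$ at fixed $\gamma$, and the Thomas-Fermi regime is
$\gamma\gg1$.

Let $P=\sum_ip_{z,i}$ and $\Sigma=\sum_i\sigma_{z,i}$, and let $N_R$
count the atoms with $p_z>0$. The parity $\Pi$ reflects every $z_i$ and
applies $\sigma_x$ to every atom. It commutes with $H$ and reverses $P$
and $\Sigma$.

The only term of $H$ that does not commute with $P$ is
$\sum_iz_i^2=-\sum_i\partial^2/\partial p_{z,i}^2$. For a real, bounded
Lipschitz function $f$ of $P/N$, the product rule therefore gives
\begin{equation}
\av{f\Psi,Hf\Psi}=\mathrm{Re}\av{f^2\Psi,H\Psi}+\frac1N\|f'\Psi\|^2 .
\label{eq:ims}
\end{equation}
This is the identity obeyed by one heavy particle with coordinate $P/N$,
and it holds for any $N$ and any interaction. The potential for this
particle will be $Nv(P/N)$, where
\begin{align}
\cE[\psi]&=\av{\psi,h\psi}+\frac g2\int|\psi|^4,\qquad g=8\pi\gamma,
\nonumber\\
v(p)&=\min\{\cE[\psi]:\ \|\psi\|=1,\ \av{p_z}=p\}.
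\end{align}
The function $v$ is even, nonnegative and divergent at infinity. It is
continuous: compactness gives lower semicontinuity, and the boosts
$\psi\to e^{i\lambda z}\psi$ give upper semicontinuity. We write
$e_0=\min v$ and call $b=v(0)-e_0$ the barrier.

To analyze $\cE$ we replace two modes by two \emph{fields}. With
$B=\frac k2(\sigma_z-is\sigma_y)$ one has
\begin{equation}
h=p_x^2+p_y^2+(p_z-B)^\dagger(p_z-B)+r^2 .
\end{equation}
The matrix $B$ has eigenvalues $\pm q$, where $q=ck/2$. Its eigenvectors
are $\chi_R=(\cos\frac{\theta_0}2,\sin\frac{\theta_0}2)$ and
$\chi_L=\sigma_x\chi_R$, with overlap $\sin\theta_0=s$. Every spinor can
thus be written uniquely as
$\psi=\phi_Re^{iqz}\chi_R+\phi_Le^{-iqz}\chi_L$. In terms of the
envelope $\Phi=(\phi_R,\phi_L)$, the density $n=|\psi|^2$ and the
kinetic energy $K=\av{h-r^2}$ are exactly
\begin{gather}
n=\Phi^\dagger G\Phi,\qquad K=\int\nabla\Phi^\dagger\cdot G\,\nabla\Phi,
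\label{eq:env}\\
G=1+sD,\qquad
D=\begin{pmatrix}0&e^{-2iqz}\\ e^{2iqz}&0\end{pmatrix}.\nonumber
\end{gather}
Note that $1-s\le G\le1+s$ and $G^{-1}=(1-sD)/c^2$.

Put $\rho=|\Phi|^2$ and $\zeta=\int(|\phi_R|^2-|\phi_L|^2)$. For
normalized $\psi$,
\begin{gather}
\av{\sigma_z}=c\zeta,\qquad|\av{p_z}-q\zeta|\le\sqrt K,\nonumber\\
\|1_{p_z<0}\,\psi\|\le\|\phi_L\|+q^{-1}\sqrt{K/(1-s)} .
\label{eq:obs}
\end{gather}
The second relation follows from
$\av{p_z}-q\zeta=\mathrm{Re}\av{p_z-B}$. The third holds because only
Fourier components of $\phi_R$ below $-q$ contribute to $p_z<0$.

\section{The dilute limit\label{sec:dilute}}

The GP functional has been derived for ground states of spinless gases
\cite{lsy,nrs}. We need it with Raman coupling and for states of
extensive excitation energy.

\medskip\noindent(A) \emph{Let $\Psi_N$ be normalized bosonic states
with $\av H=O(N)$. Along a subsequence there is a probability measure
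$\nu$ on normalized spinors such that every $j$-body density matrix
converges in trace norm to
$\int|\psi^{\otimes j}\rangle\langle\psi^{\otimes j}|\,d\nu$, and}
\begin{equation}
\liminf\av H/N\ge\int\cE[\psi]\,d\nu .
\label{eq:liminf}
\end{equation}
\emph{For a closed interval $\mathcal I$ of positive (possibly infinite)
length, the lowest energy per atom among states with $P/N\in\mathcal I$
tends to $\min_{\mathcal I}v$. In particular the ground-state energy
obeys $E_0/N\to e_0$.}
\medskip

The proof combines the cell method of Lieb and Yngvason \cite{ly}, the
splitting of kinetic energy of Lieb and Seiringer \cite{ls}, and the
quantum de Finetti theorem. The last states that $\nu$ exists whenever
the one-body density matrices converge in trace norm (Corollary 2.4 of
Ref.~\cite{lnr}). Along a subsequence they do, because $h$ has compact
resolvent.

Comparing moments, the averages $N^{-1}\sum_iA_i$ of commuting bounded
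one-body observables then converge jointly in distribution to
$\av{\psi,A\psi}$ under $\nu$. The same holds for $A=p_z$, since
truncating it at $|p_z|=\Lambda$ causes a mean error $O(1/\Lambda)$.

To prove Eq.~\ref{eq:liminf} we undo the co-moving transformation, so
that $h$ is $-\nabla^2+r^2$ plus a bounded matrix potential. The bounded
potential passes to the limit and the trap energy is lower
semicontinuous. Let $T$ and $\mathcal W$ be the total kinetic and
interaction energies, and $d_i$ the distance from atom $i$ to its
nearest neighbor. Split $T=T_{\rm in}+T_{\rm out}$, where $T_{\rm in}$
collects $|\nabla_i\Psi|^2$ on $d_i<r_*=N^{-3/8}$. For $0<\beta<1$,
\begin{equation}
T+\mathcal W\ge(1-\beta)T_{\rm out}
+\bigl[\beta T+(1-\beta)(T_{\rm in}+\mathcal W)\bigr].
\label{eq:split}
\end{equation}

Let $Q$ project onto finitely many smooth, compactly supported
vector-valued spinors. The region $d_1<r_*$ has volume $O(Nr_*^3)\to0$
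wherever the other atoms are. Hence
$\|Q\nabla_1\Psi\|\le(T_{\rm out}/N)^{1/2}+o(1)$. Since $Q\nabla$ is
bounded, we may take $N\to\infty$ and then $Q\to1$, obtaining
$\liminf T_{\rm out}/N\ge\int\|\nabla\psi\|^2d\nu$.

For the bracket in Eq.~\ref{eq:split}, divide space into cubes of side
$\lambda=N^{-3/10}$, fix which atoms lie in each cube, and drop
interactions between cubes. Dyson's lemma \cite{ly} states that if
$W\ge0$ vanishes within the range of $w_N$ and $\int Wr^2dr=1$, then
$\int(|\nabla\phi|^2+\frac12w_N|\phi|^2)\ge a\int W|\phi|^2$ on any
convex domain containing the origin. Take $W$ constant between that
range and $r_*$.

Consider a group of $l\le l_*=\lceil C_0N\lambda^3\rceil$ atoms in one
cube, with $C_0$ a constant. Applied on Voronoi cells, the lemma bounds
their share of $T_{\rm in}+\mathcal W$ below by $a\sum_iW(d_i)$, with
$d_i$ now measured within the group. This potential is $O(N^{9/40})$,
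far below the Neumann gap $\beta\pi^2/\lambda^2$. By Temple's inequality
it may be replaced, with vanishing relative error, by its average over
positions. As $r_*/\lambda\to0$ and $Nr_*^3\to0$, that average is
$(1-o(1))\,4\pi a\,l(l-1)/\lambda^3$.

A cube with $l>l_*$ contains at least $l/2l_*$ disjoint groups of $l_*$
atoms. In either case, for every $0\le t\le l_*/4$, the cube contributes
at least
\begin{equation}
(1-\beta-o(1))\,4\pi a\lambda^{-3}(2tl-t^2-l).
\end{equation}
Choose $t=N\lambda^3f$, evaluated at the center of the cube. Here $f$ is
taken from a finite set of continuous, compactly supported functions
with $0\le4f\le C_0$, and may depend on the assignment of atoms to
cubes. Summing over cubes, the bracket divided by $N$ is at least
\begin{equation}
(1-\beta)\frac g2\Bigl\langle\max_f\Bigl[\frac2N\sum_if(\br_i)
-\int f^2\Bigr]\Bigr\rangle-o(1).
\end{equation}
The expectation tends to $\int\max_f[\int(2f|\psi|^2-f^2)]\,d\nu$, which
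increases to $\int\!\int|\psi|^4d\nu$ as the set is enlarged. Letting
$\beta\to0$ proves Eq.~\ref{eq:liminf}. If $P/N\in\mathcal I$, then
$\av{p_z}\in\mathcal I$ for $\nu$-almost every $\psi$, which gives the
lower bound $\min_{\mathcal I}v$.

For the upper bound let $j(r)$ be the zero-energy scattering solution of
$w_N$, normalized to 1 at $r=N^{-2/3}$ and continued by 1. Then
$0\le j\le1$ and $\int(2|\nabla j|^2+w_Nj^2)=8\pi a(1+o(1))$, while
$\int(1-j^2)=O(N^{-7/3})$ and $\int|\nabla j|=O(N^{-5/3})$. For smooth,
compactly supported $\psi$, the state
$\psi^{\otimes N}\prod_{i<i'}j(r_{ii'})$ differs from
$\psi^{\otimes N}$ by $o(1)$ in norm. Bounding spare factors of $j$ by
1, its energy per atom is at most $\cE[\psi]+o(1)$, the cross terms
being $O(N\int|\nabla j|)$. If $\av{p_z}$ is interior to $\mathcal I$, a
smooth cutoff to $P/N\in\mathcal I$ changes the norm by $o(1)$. By
Eq.~\ref{eq:ims} for a two-term partition of unity, and $H\ge0$, it adds
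at most $O(1/N)$ to $\av{\Psi,H\Psi}$. Such $\psi$ are dense, so (A) is
proved.

\section{The barrier beyond two modes\label{sec:barrier}}

Let $J$ be the gap between the two lowest eigenvalues of $h$. We call a
sequence of parameters $(M,\gamma)$ \emph{admissible} if either
\begin{equation}
M\to\infty,\ \ \gamma/J\to\infty,\quad\text{or}\quad
\gamma\to\infty,\ \ \inf M>0 .
\end{equation}
The first alternative is the criterion of Ref.~\cite{hsk} with no upper
limit on $\gamma$. The second covers Thomas-Fermi clouds in traps of any
strength. In this section limits are taken along such a sequence, and
constants do not depend on the position in it. We set
\begin{equation}
\mu=(15\gamma)^{2/5},\quad\alpha=\sqrt{\mu/M},\quad
\eps=\min\{\gamma,1,\alpha^{-1}\}.
\end{equation}

Fix $0<\eta<c/2$. Call $\psi$ \emph{polarized} if $\psi$ or $\Pi\psi$
has weight above $1-\eta$ on $p_z>0$ and satisfies
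$|\av{\sigma_z}-c|<\eta$.

\medskip\noindent(B) \emph{There are $\delta,C>0$ such that, far enough
along an admissible sequence, $\delta\eps\le b\le C\eps$ and every
normalized $\psi$ with $\cE[\psi]\le e_0+\delta\eps$ is polarized. If
$\mu\to\infty$ and $\mu/M\to0$, then uniformly for $|p|\le q$}
\begin{gather}
v(p)-e_0\ge A_s\Bigl(1-\frac{p^2}{q^2}\Bigr)-o(1),\quad
A_s=\frac{48}{109}\,\frac{s\sqrt{1-s}}{(1+s)^2},\nonumber\\
b\le\sqrt{75/128}\;s\sqrt{1+s}+o(1).
\label{eq:plateau}
\end{gather}

For the first sentence it suffices to show that $b=O(\eps)$, and that
$\cE[\psi]-e_0=o(\eps)$ implies
\begin{equation}
\textstyle\int\rho\to1,\qquad|\zeta|\to1,\qquad K/q^2\to0 .
\label{eq:goal}
\end{equation}
By Eq.~\ref{eq:obs}, such $\psi$ are eventually polarized and cannot
have $\av{p_z}=0$. Passing to subsequences, we may assume either that
$M\to\infty$ with $g\to g_*<\infty$, or that $\gamma\to\infty$.

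\emph{Bounded interaction.} Suppose $M\to\infty$, $g\to g_*$, and
$\cE[\psi]$ stays bounded. By Eq.~\ref{eq:env},
$\int(|\nabla\Phi|^2+r^2\rho)$ is bounded, so a subsequence of envelopes
converges in $L^2$ and $L^4$ to some $\Phi_*$. The oscillating factors
average out, so $\|\Phi_*\|=1$, $n\to|\Phi_*|^2$ weakly in $L^2$, and
\begin{equation}
\int n^2\to\int\bigl(|\Phi_*|^4+2s^2|\phi_{*R}\phi_{*L}|^2\bigr).
\label{eq:quartic}
\end{equation}

For each derivative $\partial$ and smooth test field $\xi$ we have
$\int\partial\Phi^\dagger G\partial\Phi\ge
\int(2\,\mathrm{Re}\,\xi^\dagger G\partial\Phi-\xi^\dagger G\xi)$. In the
transverse directions we integrate by parts, using that $G$ depends only
on $z$ and tends weakly to 1. Along $z$ we replace $\xi$ by $G^{-1}\xi$
and use that $G^{-1}$ tends weakly to $c^{-2}$. Optimizing over $\xi$
after the limit gives $\liminf\cE[\psi]\ge\cF[\Phi_*]$, where
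\begin{equation}
\cF[\Phi]=\av{\Phi,h_c\Phi}+\frac{g_*}2\int
\bigl(\rho^2+2s^2|\phi_R\phi_L|^2\bigr)
\end{equation}
and $h_c=-\partial_x^2-\partial_y^2-c^2\partial_z^2+r^2$.

The bound is attained. For smooth, compactly supported $\Phi_*$ take
$\Phi=\Phi_*-sD_1\partial_z\Phi_*$, where $D_1=O(1/q)$ is an
antiderivative of $D$. Then
$\partial_z\Phi=c^2G^{-1}\partial_z\Phi_*+O(1/q)$ and
$\cE[\psi]\to\cF[\Phi_*]$. General $\Phi_*$ follow by approximation.
Thus $e_0\to\min\cF$.

Let $u>0$ be the scalar minimizer of $\cF[(u,0)]$, which is unique and
smooth \cite{lsy}. Convexity of gradients gives
$\cF[\Phi]\ge\cF[(\sqrt\rho,0)]+g_*s^2\int|\phi_R\phi_L|^2$. If $g_*>0$,
a minimizer therefore has $\rho=u^2$ and $\phi_R\phi_L=0$. The ratio
$|\phi_R|/u$ then takes only the values 0 and 1 and has a locally
square-integrable gradient, so it is constant. This proves
Eq.~\ref{eq:goal}. Equal Gaussian envelopes give a parity eigenstate of
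bounded energy, so $b=O(1)$.

If $g_*=0$, then $u$ is the ground state of $h_c$. By the two bounds
just proved and the min-max principle, the envelopes of the two lowest
eigenfunctions of $h$ converge to an orthonormal basis of
$u\otimes\mathbb C^2$; in particular $J\to0$. A suitable combination has
limit $(u,0)$. With $\lambda_0$ the lowest eigenvalue of $h$, this gives
$e_0\le\lambda_0+J+\frac g2(\int u^4+o(1))$. Any $\psi$ with
$\cE[\psi]-e_0\to0$ has its limit in $u\otimes\mathbb C^2$ and obeys
$\av h\ge\lambda_0$. Since $J=o(g)$, Eq.~\ref{eq:quartic} yields
\begin{equation}
\cE[\psi]-e_0\ge\tfrac14gs^2(1-\zeta^2)\textstyle\int u^4-o(g).
\label{eq:weak}
\end{equation}
This is the exchange energy $-UN_RN_L/N$ of Eq.~\ref{eq:two}, and it
proves Eq.~\ref{eq:goal}. A ground state of $h$ of definite parity shows
that $b=O(\gamma)$.

\emph{Thomas-Fermi regime.} Now let $\gamma\to\infty$. The profile
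$n_0=(\mu-r^2)_+/g$ is normalized, with radius $R=\sqrt\mu$ and peak
$n_c=15/8\pi R^3$. Completing the square, $\cE[\psi]$ equals a constant
plus
\begin{equation}
X=K+I+\int(r^2-\mu)_+n,\qquad I=\frac g2\|n-n_0\|^2 .
\end{equation}
Let $u_0$ be $\min\{\sqrt{n_0},\,n_0\sqrt{\mu/n_c}\}$, normalized. The
envelope $(u_0,0)$ has $K=O(\mu^{-1}\ln\mu)$ and $I=O(\mu^{-2})$, both
$o(\eps)$. Hence $X=\cE[\psi]-e_0+o(\eps)$ for every $\psi$.

Consider any $\psi$ with $X=O(\eps)$, so that
$K/q^2=O((M\mu)^{-1/2})\to0$. Write
$|\phi_R|=\sqrt\rho\cos\frac\vartheta2$ and
$|\phi_L|=\sqrt\rho\sin\frac\vartheta2$. We first average out the
density fringes, and then bound the cost of a domain wall.

Let $\tilde\Phi$ be $\Phi$ scaled down wherever necessary so that
$\tilde\rho=\min\{\rho,\,n_c/(1-s)\}$. This does not increase
$|\nabla\Phi|$. Nor does it increase $|n-n_0|$, since
$n\ge\tilde n\ge n_c$ wherever the scaling acts. We have
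\begin{equation}
\tilde n-n_0=f_0+f_1e^{2iqz}+f_1^*e^{-2iqz},
\label{eq:fringe}
\end{equation}
with $f_0=\tilde\rho-n_0$ and $f_1=s\tilde\phi_L^*\tilde\phi_R$. Define
the fringe-averaged energy $Y=\frac g2(\|f_0\|^2+2\|f_1\|^2)$, that is,
\begin{equation}
Y=\frac g2\int\Bigl[(\tilde\rho-n_0)^2
+\frac{s^2}2\tilde\rho^2\sin^2\vartheta\Bigr].
\end{equation}
If $f_0$ and $f_1$ are restricted to wave numbers $|p_z|<q$, the three
terms in Eq.~\ref{eq:fringe} are orthogonal. The discarded parts have
norm at most $\|\partial_zf_i\|/q\le C\sqrt{n_c}(\sqrt K+1/R)/q$. With
$\tilde I=\frac g2\|\tilde n-n_0\|^2\le I$, we find
\begin{equation}
\bigl|Y^{1/2}-\tilde I^{1/2}\bigr|\le C\alpha\bigl(\sqrt K+\mu^{-1/2}\bigr).
\label{eq:average}
\end{equation}
Because $\alpha/\mu\to0$, it follows that
\begin{equation}
2\sqrt{KY}\le(1+C\alpha)X+o(1).
\label{eq:KY}
\end{equation}

Equation~\ref{eq:average} also gives $Y=O(1+\alpha)=o(\mu)$. Hence
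$t=\sqrt{\tilde\rho/n_0}$ tends to 1, and $\sin\vartheta$ to 0, outside a
vanishing fraction of the ball $r<R$. Likewise $I=o(\mu)$ and
normalization give $\int|n-n_0|\to0$. Since
$|\rho-n|\le sn\sin\vartheta/(1-s)$, we also have $\int|\rho-n_0|\to0$.
On the ball, put
\begin{equation}
F=\min\{t/t_0,1\}^3\cos\vartheta,\qquad t_0=(1+s)^{-2/3}.
\end{equation}
Then $|F|\le1$, $\int n_0F^2\to1$ and $\int n_0F=\zeta+o(1)$.

The next step adapts the Modica-Mortola argument used for binary
mixtures in Ref.~\cite{gold}. From
$K\ge(1-s)\int(|\nabla\sqrt{\tilde\rho}|^2
+\frac14\tilde\rho|\nabla\vartheta|^2)$ and the Schwarz inequality,
\begin{multline}
2\sqrt{KY}\ge\sqrt{(1-s)g}\int\Bigl[\sqrt2\,|\tilde\rho-n_0|\,
|\nabla\sqrt{\tilde\rho}|\\
+\frac s2\tilde\rho^{3/2}|\nabla\cos\vartheta|\Bigr].
\end{multline}
On the other hand, differentiating $F$ gives
\begin{multline}
t_0^3n_0^{3/2}|\nabla F|\le\tilde\rho^{3/2}|\nabla\cos\vartheta|\\
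+1_{t<t_0}\Bigl[3t_0^2n_0|\nabla\sqrt{\tilde\rho}|
+\tfrac32\sqrt{n_0}\,|\nabla n_0|\Bigr].
\end{multline}
Where $t<t_0$, the inequality $t_0^{-2}\ge1+4s/3$ implies
$\frac32st_0^2n_0\le\frac98|\tilde\rho-n_0|$, and $\frac98<\sqrt2$. The
last term, multiplied by $\sqrt g$ and integrated, is at most $3n_c$
times the volume of $\{t<t_0\}$, which is $o(1)$. Therefore
\begin{equation}
2\sqrt{KY}\ge\frac{s\sqrt{1-s}}{2(1+s)^2}
\int\sqrt{R^2-r^2}\,n_0|\nabla F|-o(1).
\label{eq:wall}
\end{equation}

We now use a weighted Poincar\'e inequality,
\begin{multline}
\iint|F(\br)-F(\br')|\,n_0(\br)n_0(\br')\\
\le\frac{109}{96}\int\sqrt{R^2-r^2}\,n_0|\nabla F| .
\label{eq:poincare}
\end{multline}
To prove it, scale to $R=1$ and bound $|F(\br)-F(\br')|$ by the integral
of $|\mathbf e\cdot\nabla F|$ along the joining segment, of direction
$\mathbf e$. Let $\mathbf y$ be a point of that segment. Suppose it has
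coordinate $x_0$ on a chord $[-L,L]$ of the ball, so that
$L^2-x_0^2=1-y^2$ and $L\le1$. After integrating over the endpoints
$x,x'$, the weight of $|\mathbf e\cdot\nabla F(\mathbf y)|$ is
$(15/8\pi)^2$ times
\begin{align}
&\int_{x_0}^L\!dx\int_{-L}^{x_0}\!dx'\,(x-x')^2(L^2-x^2)(L^2-x'^2)
\nonumber\\
&\quad=\tfrac1{360}(L^2-x_0^2)^2(109L^4+38L^2x_0^2-3x_0^4)\nonumber\\
&\quad\le\tfrac{109}{360}(1-y^2)^{3/2}.
\end{align}
Here $(x-x')^2$ is the Jacobian, and the last line uses
$\sqrt{1-\tau}\,(109+38\tau)\le109$ on $[0,1]$. The integral over
directions gives $2\pi|\nabla F|$, and Eq.~\ref{eq:poincare} follows.

Since $|F|\le1$, the left side of Eq.~\ref{eq:poincare} is at least the
variance of $F$ under $n_0$, which is $1-\zeta^2-o(1)$. Combining
Eqs.~\ref{eq:KY}, \ref{eq:wall} and \ref{eq:poincare},
\begin{equation}
(1+C\alpha)X\ge A_s(1-\zeta^2)-o(1).
\end{equation}
This proves Eq.~\ref{eq:goal}. With Eq.~\ref{eq:obs} it also proves the
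first bound in Eq.~\ref{eq:plateau}, which needs checking only where
$v(p)-e_0\le A_s$.

It remains to bound $b$ from above. For $\alpha\le1$ take the parity
eigenstate $\Phi=u_0(\cos\frac\vartheta2,\sin\frac\vartheta2)$ with
$\cos\vartheta=\tanh(Rz/l_0)$ and $l_0$ constant. On planes of fixed $z$
one has $\int n_0\,dx\,dy\le15/16R$ and $g\int n_0^2\,dx\,dy\le5R/8$.
Thus
\begin{equation}
K\le\frac{15(1+s)}{32\,l_0}+o(1),\qquad Y\le\frac{5s^2l_0}{16}+o(1).
\end{equation}
Equation~\ref{eq:average} gives $\sqrt I\le\sqrt Y+O(\alpha)$. The norm
is $1+O(1/\mu)$, so normalizing changes $K$ and $I$ by $o(1)$. Hence
$b=O(1)$, and for $\alpha\to0$ the best $l_0$ gives the second bound in
Eq.~\ref{eq:plateau}.

For $\alpha>1$ take $\cos\vartheta=\tanh qz$ and divide $\Phi$ by
$\sqrt{1+s\sin\vartheta\cos2qz}$. Then $n=u_0^2$ exactly and
$|\nabla\Phi|\le C(|\nabla u_0|+qu_0/\cosh qz)$. Therefore
$X=O(q/R)=O(1/\alpha)$, which completes the proof of (B).

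Statement (B) contains the law in Eq.~\ref{eq:law}. In laboratory units,
the plateau for $\hbar\omega_t\ll\mu\ll E_k$ satisfies, at small $s$,
\begin{equation}
0.22\,\frac{\hbar\Omega}{E_k}\le\frac b{\hbar\omega_t}
\le0.39\,\frac{\hbar\Omega}{E_k},
\label{eq:numbers}
\end{equation}
whatever the scattering length. Inserting the Thomas-Fermi profile into
the two-mode expression, Eq.~\ref{eq:weak}, would instead give
$b=s^2\mu/7$. This is too large by a factor growing as
$\mu/\hbar\omega_t$, because the two momentum components separate in
space, as in an immiscible mixture \cite{ao}, and pay the exchange
energy only at their interface.

The condition on $\gamma/J$ cannot be dropped. If $M\to\infty$ and
$\gamma/J\to0$, then $e_0\le\lambda_0+O(\gamma)$ forces every minimizer
toward the ground state of $h$, which is not polarized.

\section{Cat states and their tunnel splitting\label{sec:cats}}

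We now fix parameters for which the first sentence of (B) holds and let
$N\to\infty$. Let $\cO_R$ project onto the outcomes $N_R/N>1-\eta$,
$|\Sigma/N-c|<\eta$, and let $\cO_L=\Pi\cO_R\Pi$. These projectors are
orthogonal. They describe gases that differ macroscopically in both
momentum and internal state.

\medskip\noindent(C) \emph{As an operator inequality,}
\begin{equation}
H-E_0\ge N\delta\eps\,\bigl[1-\cO_R-\cO_L-o(1)\bigr].
\label{eq:cat}
\end{equation}
\emph{In particular, a ground state of definite parity differs by $o(1)$
in norm from $(\Psi_R\pm\Pi\Psi_R)/\sqrt2$, with $\Psi_R$ normalized and
$\cO_R\Psi_R=\Psi_R$.}
\medskip

Indeed, states violating Eq.~\ref{eq:cat} by a fixed margin would have
energy $O(N)$, so (A) applies. The conditions defining $\cO_{R,L}$ are
open, so convergence in distribution gives
$\liminf\av{\cO_R+\cO_L}\ge\nu(\text{polarized})$. By (A) and (B),
$\liminf\av{H-E_0}/N\ge\delta\eps\,[1-\nu(\text{polarized})]$. Together
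these exclude a violation. The last claim follows with
$\Psi_R\propto\cO_R\Psi$.

When the trap is weak, the two branches can be identified completely.

\medskip\noindent(D) \emph{Far enough along an admissible sequence with
bounded $\gamma$, the functional $\cE$ has exactly two minimizers up to
phase, $\psi_R$ and $\psi_L=\Pi\psi_R$. They have the same density $n_*$
and are exactly degenerate ground states of $h+gn_*$. For a ground state
of $H$ of definite parity, the $j$-body density matrix tends to the
equal mixture of $\psi_R^{\otimes j}$ and $\psi_L^{\otimes j}$.}
\medskip

Following the treatment of rotating gases in Ref.~\cite{seir}, minimize
the convex functional $\mathrm{Tr}\,h\Gamma+\frac g2\int n_\Gamma^2$
over one-body density matrices. Let $\Gamma_*$ be a minimizer, with
density $n_*$ and energy $e_*$. By first-order optimality its range lies
in the ground space $\mathcal G$ of $h_*=h+gn_*$, with eigenvalue
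$\mu_*$. Completing the square,
\begin{equation}
\cE[\psi]-e_*=\av{h_*-\mu_*}+\tfrac g2\|n-n_*\|^2 .
\label{eq:convex}
\end{equation}

We claim that eventually $\dim\mathcal G\le2$. We have
$e_*\ge\inf\mathrm{spec}(h+gu^2)-\frac g2\int u^4$, and the right side
tends to $\min\cF$ by the argument for bounded interaction. Apply
Eq.~\ref{eq:convex} to the trial states converging to $(u,0)$, whose
energy also tends to $\min\cF$. This shows that $gn_*\to g_*u^2$ in
$L^2$. Three orthonormal vectors in $\mathcal G$ would then have
envelopes converging to three orthonormal two-component ground states of
$h_c+g_*u^2$. There are only two, which proves the claim.

Complex conjugation followed by $\sigma_x$ commutes with $h$ and
preserves densities, so by convexity $\Gamma_*$ may be taken invariant
under it. Then
$\Gamma_*=|\psi_1\rangle\langle\psi_1|+|\psi_2\rangle\langle\psi_2|$
with invariant, unnormalized $\psi_{1,2}$, for which
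$\psi_1^\dagger\psi_2$ is real at every point. The spinor
$\psi_1+i\psi_2$ thus has density $n_*$. By Eq.~\ref{eq:convex},
$e_0=e_*$, and the minimizers of $\cE$ are exactly the unit vectors of
$\mathcal G$ with density $n_*$.

This condition is affine in the Bloch vector of $\mathcal G$, so the
minimizers form one point, two points, a circle or a sphere. By (B) they
fall into two separated families exchanged by $\Pi$, which leaves only
two points. For a ground state of definite parity, $\nu$ is symmetric
and is supported on minimizers. This proves (D).

We turn to the spectrum. Let $E_j^\pm$ be the $j$th eigenvalue of $H$ in
the sector $\Pi=\pm1$. For $e_0<e<v(0)$, let $p_e$ be the first positive
solution of $v(p)=e$, and define
\begin{equation}
S(e)=\int_{-p_e}^{p_e}\sqrt{v(p)-e}\;dp .
\end{equation}

\noindent(E) \emph{Let $0<S<S(e)$. For large $N$,}
\begin{equation}
|E_j^+-E_j^-|\le e^{-NS}
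\label{eq:doublet}
\end{equation}
\emph{for every $j$ with $\min\{E_j^+,E_j^-\}\le Ne$.}
\medskip

The proof applies the exponential-weight method for double wells
\cite{simon} to the variable $P/N$. Let $\bar v$ be $v$ truncated at its
maximum over $|p|\le p_e$, and fix a small $\kappa>0$. Choose a finite
smooth partition $\sum f_i^2=1$, supported on intervals over which
$\bar v$ varies by less than $\kappa/2$. Summing Eq.~\ref{eq:ims} over
it and using (A) gives, for large $N$,
\begin{equation}
H\ge N\,[\bar v(P/N)-\kappa].
\label{eq:well}
\end{equation}

Put $p_\kappa=p_{e+2\kappa}$, and let
$d(p)=\int_{|p|}^{p_\kappa}\sqrt{v-e-2\kappa}$ for $|p|\le p_\kappa$,
with $d=0$ otherwise. For a normalized eigenstate $\Psi$ with energy at
most $Ne$, Eqs.~\ref{eq:ims} and \ref{eq:well} with $f=e^{Nd}$ give
\begin{equation}
\av{f\Psi,(\bar v-\kappa-e-d'^2)f\Psi}\le0 .
\end{equation}
The expression in parentheses equals $\kappa$ for $|p|<p_\kappa$.
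Elsewhere it is at least $-\kappa-e$, and $f=1$. Thus $\|f\Psi\|\le C$,
uniformly in $N$ and $\Psi$.

To sum over eigenstates we count them. Since $w\ge0$ and the Raman
potential is bounded, comparison with the grand-canonical ideal gas gives
$\ln\mathrm{Tr}\,e^{-\tau H}\le C\tau N+\sum_{l\ge1}2l^{-1}(2\sinh l\tau)^{-3}$.
Hence
\begin{equation}
\ln\mathrm{Tr}\,e^{-\tau H}\le CN^{3/4}\quad\text{at }\tau=N^{-1/4}.
\label{eq:count}
\end{equation}
The projector $\cL$ onto energies up to $Ne$ therefore has rank
$e^{o(N)}$. Since $2d(p)\to S(e)$ as $p,\kappa\to0$, for any $S'$ between
$S$ and $S(e)$ there is $p_1>0$ such that, for large $N$,
\begin{equation}
\|1_{|P|\le Np_1}\,\cL\|^2\le e^{-NS'}.
\label{eq:decay}
\end{equation}

Let $\theta$ be an odd function of $P/N$, equal to $\pm1$ for
$|P|\ge Np_1$, whose derivative is the square of a smooth function. It
reverses parity. Suppose $E_j^+\le Ne$, and let $\Psi$ be a unit vector
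in the span of the first $j$ even eigenstates. Then
$\|\theta\Psi\|^2\ge1-e^{-NS'}$. With $H'=H-E_j^+$, Eq.~\ref{eq:ims}
gives
\begin{multline}
\av{\theta\Psi,H'\theta\Psi}=\av{\Psi,H'\Psi}\\
-\mathrm{Re}\av{(1-\theta^2)\Psi,H'\Psi}+N^{-1}\|\theta'\Psi\|^2 .
\end{multline}
The first term is not positive. The others are $O(Ne^{-NS'})$ by
Eq.~\ref{eq:decay}, because $H'\Psi$ also lies in the range of $\cL$. By
the min-max principle, $E_j^-\le E_j^++e^{-NS}$. Exchanging the parities
proves (E).

For the lowest doublet we may let $e\to e_0$. In the plateau regime,
Eq.~\ref{eq:plateau} then shows that Eq.~\ref{eq:doublet} holds with
\begin{equation}
S=\tfrac\pi4\,c\sqrt{A_sM}\,(1-o(1)),
\end{equation}
about $0.52\sqrt{sM}$ for small $s$. Here $o(1)$ refers to the
admissible sequence.

We stress the limits of these results. The limit $N\to\infty$ is taken
at fixed $M$ and $\gamma$, and we give no rate of convergence.
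Equation~\ref{eq:doublet} is an upper bound, which we do not claim to be
sharp. Statement (D) justifies the two GP states of Montina and Arecchi
\cite{mont} as the branches of the cat, for any fixed $\gamma$ in a weak
enough trap. It does not justify a two-mode model between those
branches, as the comparison after Eq.~\ref{eq:numbers} shows.

\section{Application to phase measurement\label{sec:meas}}

Because Eq.~\ref{eq:cat} is an operator inequality, the ground state
need not be reached. Consider any state, pure or mixed, in one parity
sector and with $\av H-E_0\le\eta\delta\eps N$. Then
$\av{\cO_R}=\av{\cO_L}\ge(1-\eta)/2-o(1)$. Imprint a phase with
$e^{-i\varphi\Sigma/2}$ and measure $\Pi$, in the manner of Bollinger
\emph{et al.} \cite{boll}. Since $\Pi$ reverses $\Sigma$, the signal is
$\pm\av{\cos\varphi\Sigma}$. Near $\varphi=0$ the phase error is
\begin{equation}
\Delta\varphi=\frac1{\sqrt{\av{\Sigma^2}}}
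\le\frac{1+o(1)}{N(c-\eta)\sqrt{1-\eta}} .
\end{equation}
Heisenberg scaling thus survives an excitation energy proportional to
$N$. The measurement must include the spatial reflection contained in
$\Pi$.

Reference~\cite{hsk} proposed to make the cat by letting a condensate
tunnel for a quarter period. We can bound that time without assuming two
modes or zero temperature. Write $\theta'=f^2$ and $Z=N^{-1}\sum_iz_i$,
so that $[H,\theta]=2ifZf$ and $Z^2\le H/N$. For $\Psi$ in the range of
$\cL$, Eqs.~\ref{eq:ims} and \ref{eq:decay} bound both $\|f\Psi\|^2$ and
$\|Zf\Psi\|^2$ by $Ce^{-NS'}$. Hence
\begin{equation}
|d\av\theta/dt|\le e^{-NS}
\end{equation}
for large $N$. A tunnelling beamsplitter operated at energies up to $Ne$
therefore needs a time at least of order $e^{NS}$.

Equation~\ref{eq:cat} gives a criterion for a different route. Start
from the undressed ground state with every atom in an eigenstate of
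$\sigma_x$, which has definite parity. Ramps of $\Omega$, $k$,
$\omega_t$ and $a$ on Raman resonance all conserve $\Pi$. Any such ramp
that leaves less than $\eta\delta\eps$ of excitation energy per atom
yields a cat, with no timing condition tied to $N$. We have not shown
how short such a ramp can be, and we have not treated atom loss.

Temperature enters in two ways. Let $\Theta$ be the thermal energy in
our units. The Gibbs state of either parity sector satisfies
$\av H\le E_1^\pm+\Theta\mathcal S$, where its entropy obeys
$\mathcal S\le\tau\av H+\ln\mathrm{Tr}\,e^{-\tau H}$. By
Eqs.~\ref{eq:doublet} and \ref{eq:count}, its excitation energy is
$o(N)$ whenever $\Theta=o(N^{1/4})$. Within each sector the cat thus
survives at temperatures far above the trap quantum.

Selecting a sector is more demanding. Suppose the initial undressed gas
is thermal, with all atoms in the same eigenstate of $\sigma_x$. Its
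center of mass separates exactly \cite{kohn}, and the mean parity of that
oscillator is $\tanh(1/\Theta)$. For any interaction and any $N$, in
laboratory units,
\begin{equation}
|\av\Pi|\le\tanh(\hbar\omega_t/2k_BT).
\end{equation}
The ramp conserves $\av\Pi$, and even and odd cats give opposite
fringes. Full contrast in this scheme therefore requires either
$k_BT\ll\hbar\omega_t$ at the start, or a parity measurement before the
phase is imprinted.

In conclusion, the cat states predicted for a weakly interacting
Raman-dressed gas are present in the full dilute many-body problem, and
they persist however deep the gas is in the Thomas-Fermi regime. The
total momentum replaces the two-mode population imbalance as the
tunnelling coordinate. Stronger repulsion does not raise the barrier
indefinitely: at fixed $\hbar\Omega/E_k$ it is at most of order
$\hbar\omega_t$ per atom. Below the barrier the whole spectrum consists
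of parity doublets, and parity together with a low mean energy suffices
to certify a cat.

\end{document}
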